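\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\title{\MakeUppercase{Every Planar Graph Can Be Drawn on an Almost Universal Point Set}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $n$-vertex planar graph $G$ has a plane straight-line drawing whose $n$ points are almost universal: every $n$-vertex planar graph $H$ has a straight-line drawing on the same points that becomes plane when $o(n)$ vertices are removed. If $H$ has bounded degree, removing $o(n)$ edges suffices. This is an approximate positive answer to a question posed by Brass et al.\ in 2003. The exact question remains open.

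The result follows from a local form of freeness that holds for almost all vertices at once. For any fixed order type, every planar graph can be drawn so that all but $o(n)$ vertices fall into groups of that order type with pairwise disjoint convex hulls.
\end{abstract}

\tableofcontents

\section{Introduction}

A point set $P$ \emph{supports} a planar graph if the graph has a crossing-free straight-line drawing with all its vertices in $P$. The set is \emph{$n$-universal} if it supports all $n$-vertex planar graphs. For large $n$, no set of $n$ points is $n$-universal \cite{chk}. Brass et al.~\cite{brass} asked whether $n$ points are at least enough for two graphs at a time:
\begin{quote}
Given two planar graphs $G$ and $H$ with $n$ vertices each, is there a set of $n$ points that supports both?
\end{quote}
We do not settle this question. We prove that the answer is yes once a vanishing fraction of $H$ is given up. Nothing is removed from $G$, and a single drawing of $G$ serves for every $H$.

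\begin{thm}\label{thm:universal}
For every $\eps>0$ and all sufficiently large $n$, every $n$-vertex planar graph $G$ is supported by a set $P$ of $n$ points in general position with the following property. Every $n$-vertex planar graph $H$ has an induced subgraph with at least $(1-\eps)n$ vertices that is supported by $P$.
\end{thm}

Putting the missing vertices of $H$ on the unused points gives a version for edges.

\begin{cor}
Fix $\Delta$. An arbitrary $n$-vertex planar graph $G$ and any number of $n$-vertex planar graphs of maximum degree at most $\Delta$ have straight-line drawings on the same $n$ points, such that $G$ has no crossings and each of the other graphs has none after $o(n)$ of its edges are deleted.
\end{cor}

The usual tool for statements of this kind is a \emph{free set}: a set $S$ of vertices that can be placed on any $|S|$ given points in some plane straight-line drawing. Dujmovi\'c, Frati, Gon\c{c}alves, Morin, and Rote~\cite{dfgmr} proved that the free sets are exactly the sets that can be made collinear. One free set cannot give Theorem~\ref{thm:universal}, because in some planar graphs all collinear sets have size $O(n^{0.986})$ \cite{rv}. We show that this obstacle disappears when the vertices are controlled in many small groups. Two point sets in general position have the same \emph{order type} if some bijection between them preserves the orientation of every triple.

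\begin{thm}\label{thm:types}
Let $Q$ be a finite point set in general position and let $\eps>0$. For all sufficiently large $n$, every $n$-vertex planar graph has a plane straight-line drawing in general position in which all but at most $\eps n$ vertices are partitioned into sets that have the order type of $Q$ and pairwise disjoint convex hulls.
\end{thm}

Theorem~\ref{thm:universal} follows from a suitable choice of $Q$, so most of the paper concerns Theorem~\ref{thm:types}.

\subsection{Applications and Related Work}

\paragraph{Simultaneous Embeddings.}
Every set of $n$ points in general position supports every $n$-vertex outerplanar graph \cite{gmpp}. The question therefore has a positive answer when $H$ is outerplanar \cite{brass}. Keeping every second breadth-first layer of $H$ then gives Theorem~\ref{thm:universal} with $n/2$ in place of $(1-\eps)n$. Outerplanarity cannot give more than $3n/4$, as disjoint copies of $K_4$ show. The same example shows that the drawing of $G$ has to be chosen with care, since no drawing with $n-3$ points in convex position will do.

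Using free sets, Dujmovi\'c~\cite{utility} showed that any $n$-vertex planar graph and any planar graph with at most $\sqrt{n/2}$ vertices are supported by a common set of $n$ points. Theorem~\ref{thm:small} below raises $\sqrt{n/2}$ to $n-o(n)$ when the second graph has components of bounded size. In the negative direction, Steiner~\cite{steiner} showed that there are $30$ planar graphs of the same order $n$ that no $n$ points support.

\paragraph{Universal Point Sets.}
Gordon~\cite{gordon} recently constructed $n$-universal sets of size $n^{1+o(1)}$, and at least $(1.293-o(1))n$ points are necessary \cite{sss}. So the loss in Theorem~\ref{thm:universal} cannot be reduced to zero, even if $n/4$ further points are allowed.

\paragraph{Many Collinear Sets.}
The earlier work closest to Theorem~\ref{thm:types} is \cite{dfgmr}, which controls one collinear set completely, and Felsner's theorem~\cite{felsner} that 4-connected triangulations can be drawn on $O(\sqrt n)$ lines. The survey \cite{survey} gives further background.

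\subsection{Proof Outline for Theorem~\ref{thm:types}}

Suppose that $k$ large vertex sets of similar size have been contracted, and that the resulting $k$ vertices are drawn evenly spaced on a line. We undo the contractions one vertex at a time. A vertex that leaves its set can be placed at any sufficiently small distance from the line. Vertices leaving different sets can therefore be lined up on a parallel line, and then perturbed into the order type of $Q$. This uses up almost all of the $k$ sets.

The difficulty is to put almost every vertex into such a set. Section~\ref{sec:partitions} develops the tools for contracting and expanding vertex sets. Section~\ref{sec:rows} shows that a contracted set can be expanded, without moving any other vertex, so that a constant fraction of it lies in short collinear rows. This is where we use \cite{dfgmr}. Section~\ref{sec:triangulations} repeats this at finer and finer scales, each time capturing a constant fraction of the remaining vertices, and then proves both theorems.

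\section{Preliminaries}

A \emph{triangulation} is a simple plane graph with at least four vertices in which every face is a triangle. Triangulations are 3-connected. The three vertices of the outer face are \emph{outer} and the others are \emph{interior}. A \emph{drawing} of a triangulation always means a plane straight-line drawing with the given faces and outer face. A placement of the vertices is a drawing as soon as all inner faces are non-degenerate and correctly oriented. In particular, a sufficiently small perturbation of a drawing is a drawing.

An edge is \emph{contractible} if it lies in no separating triangle. Contracting such an edge between two interior vertices gives a triangulation. A vertex set $Y$ is \emph{connected} if it induces a connected graph, and $N(Y)$ is the set of vertices outside $Y$ that have a neighbour in $Y$. We use two standard facts about a triangulation $T$.

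\begin{enumerate}
\item[(F1)] A connected set $Y$ of interior vertices lies inside a cycle with vertices in $N(Y)$, each edge of which forms a face with a vertex of $Y$.
\item[(F2)] Among pairwise disjoint connected sets that avoid a set $M$, at most $2|M|$ have three or more neighbours in $M$. Hence, if $|S|\ge3$, then $T-S$ has at most $2|S|$ components $Y$, and they satisfy $\sum_Y|N(Y)|\le6|S|$.
\end{enumerate}
For (F1), delete the faces incident to $Y$ from the dual graph, and take the boundary of the component that contains the outer face. Fact (F2) holds because a bipartite planar graph has fewer than twice as many edges as vertices.

We also use two classical theorems. The \emph{separator theorem} \cite{lt} says that for every $\eta>0$ there is an $r(\eta)$ such that every $N$-vertex planar graph has a set of at most $\eta N$ vertices whose removal leaves components of size at most $r(\eta)$. \emph{Szemer\'edi's theorem} \cite{sz} says that, for fixed $\eta>0$ and $\ell$ and large $k$, every subset of $\{1,\dots,k\}$ of size at least $\eta k$ contains an $\ell$-term arithmetic progression.

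\subsection{Evenly Spaced Collinear Sets}

For an $N$-vertex triangulation with any given outer face, the canonical-ordering construction of Bose et al.~\cite{bose} (see also \cite{survey}) gives a \emph{proper good curve} through $\Omega(\sqrt N)$ vertices. This is a Jordan curve that visits the outer face and meets each edge in at most one point or contains it. By the theorem on triangulations in \cite[Section~4]{dfgmr}, the vertices of such a curve can be placed, in order, at arbitrary points of a line, in a drawing with the same outer face. We need only the following consequence.

\begin{thm}[\cite{bose,dfgmr}]\label{thm:known}
For every $k$ there is a $K$ with the following property. If $T$ is a triangulation with at least $K$ vertices and $u\in V(T)$, then $T$ has a drawing in which $k$ interior vertices other than $u$ are evenly spaced on a line.
\end{thm}

\section{Good Partitions}\label{sec:partitions}

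Throughout this section $T$ is a triangulation. For a partition $\PP$ of $V(T)$ into connected parts, $T/\PP$ is the simple graph obtained by contracting every part. We write $T/X$ if only the set $X$ is contracted.

\begin{defn}
A partition $\PP$ of $V(T)$ is \emph{good} if its parts are connected, each outer vertex is a part by itself, and $T/\PP$ is 3-connected. A connected set $X$ of interior vertices is \emph{closed} if $T/X$ is 3-connected, that is, if $T-X-v$ is connected for every $v\notin X$.
\end{defn}

We begin with the vertex split used in the proof of F\'ary's theorem \cite{fary}.

\begin{lem}\label{lem:split}
Let $uv$ be a contractible edge between interior vertices, with counterclockwise faces $uvs$ and $vut$. Take a drawing of $T/\{u,v\}$ with the contracted vertex at $z$. Let $d$ be a vector such that $s$ is strictly to the left, and $t$ strictly to the right, of the line through $z$ with direction $d$. Then placing $u$ at $z$ and $v$ at $z+\delta d$ gives a drawing of $T$ for all small $\delta>0$. These vectors $d$ form a nonempty open set.
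\end{lem}

\begin{proof}
The two new faces are correctly oriented, and the others keep their orientation for small $\delta$. Suitable vectors exist because $s$ and $t$ are not on a common ray from $z$.
\end{proof}

\begin{lem}\label{lem:expand}
If $\PP$ is good, then $T/\PP$ arises from $T$ by successively contracting contractible edges within parts, and so it is a triangulation. Every drawing of $T/\PP$ can be turned into a drawing of $T$ in which each part is arbitrarily close to its point, with one prescribed vertex of the part exactly at that point.
\end{lem}

\begin{proof}
Call an edge \emph{internal} if its ends are in the same part. Suppose that there are internal edges but none is contractible. Choose a separating triangle $uvw$ with $uv$ internal and with as few vertices inside as possible. Removing the parts of $u$ and $w$ leaves a connected graph that contains an outer vertex. So any vertex $x$ inside $uvw$ belongs to the part of $u$ or of $w$, and is therefore an end of an internal edge. A separating triangle through that edge has fewer vertices inside than $uvw$, a contradiction.

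We can thus contract an internal edge and use induction. The drawing is obtained by applying Lemma~\ref{lem:split} repeatedly.
\end{proof}

Lemma~\ref{lem:expand} has two useful consequences.
\begin{enumerate}
\item[(F3)] If $X$ is closed, then $N(X)$ spans a cycle, namely the cycle around the contracted vertex in $T/X$. The vertices inside this cycle are those of $X$, and the edges inside it are those with an end in $X$.
\item[(F4)] Contracting several disjoint, pairwise non-adjacent closed sets gives a triangulation.
\end{enumerate}
For (F4) we only need $T-X-X'$ to be connected for two of the sets. This holds because a path in $T-X$ can be rerouted around $X'$ along the cycle on $N(X')$.

The next lemma is a form of the known fact that triangulations have many independent contractible edges \cite{cdp}.

\begin{lem}\label{lem:count}
For $M\subseteq V(T)$, at most $11|M|$ vertices outside $M$ have all their contractible edges ending in $M$.
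\end{lem}

\begin{proof}
Let $v$ be such a vertex and let $C$ be the cycle of its neighbours. An edge $vw$ is contractible unless $w$ is an end of a chord of $C$. If $C$ has no chord, then $v$ has at least three neighbours in $M$. By (F2) this happens for at most $2|M|$ vertices.

Otherwise let $xy$ be a chord. Chords do not cross, so each side of the triangle $vxy$ contains a vertex of $C$ that is on no chord. These two vertices $s$ and $t$ belong to $M$, and their common neighbours are among $v,x,y$. Thus each pair $\{s,t\}$ arises for at most three vertices $v$. The pairs that arise form a planar graph on $M$, so there are at most $3|M|$ of them.
\end{proof}

The parts of a good partition need not be closed. An \emph{obstruction} is a pair $(X,v)$, where $X$ is a part, $v\notin X$, and $T-X-v$ is disconnected. Obstructions can be removed by a shortcutting argument, similar to the one for non-revisiting paths in 3-polytopes \cite{barnette}.

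\begin{lem}\label{lem:move}
Let $(X,v)$ be an obstruction of a good partition, and let $W$ be the part that contains $v$. There is a nonempty set $D\subseteq W\setminus\{v\}$, adjacent to $X$ and with $N(D)\subseteq X\cup\{v\}$, such that moving $D$ from $W$ to $X$ gives a good partition with the same quotient and fewer obstructions.

Consequently, all obstructions can be removed without changing the quotient or any one-vertex part.
\end{lem}

\begin{proof}
The connected graph $T-X-W$ lies in one component of $T-X-v$. Let $D$ be the union of the other components. Then $D\subseteq W\setminus\{v\}$ and $N(D)\subseteq X\cup\{v\}$. Each component of $D$ is adjacent to $v$, because $W$ is connected, and has at least two neighbours in $X$, because $T$ is 3-connected. It follows that $X\cup D$ and $W\setminus D$ are connected and that the quotient is unchanged.

The pair $(X\cup D,v)$ is not an obstruction. We check that no new obstruction appears.
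\begin{itemize}
\item Let $v'\notin X\cup D\cup\{v\}$. If $T-X-v'$ is connected, then it stays connected when $D$ is removed, since $D$ is attached to the rest only at $v$.
\item Let $v'\notin W$. If $T-W-v'$ is connected, then it stays connected when $D$ is added, since each component of $D$ has a neighbour in $X\setminus\{v'\}$.
\item Let $v'\in D$. By 3-connectivity, each component of $D\setminus\{v'\}$ has a neighbour in $X$. As $T-W$ is connected, so is $T-(W\setminus D)-v'$.
\end{itemize}
The last statement follows by iteration, since both $X$ and $W$ have more than one vertex.
\end{proof}

Finally, a closed set can be taken apart one vertex at a time, as in a canonical ordering \cite{fpp}.

\begin{lem}\label{lem:peel}
Every closed set $Y$ with $|Y|\ge2$ has a vertex $v$ such that $Y\setminus\{v\}$ is closed.
\end{lem}

\begin{proof}
Call $v\in Y$ \emph{exposed} if it has at least two neighbours outside $Y$. Exposed vertices exist by (F1). Suppose that each of them disconnects $Y$. Choose an exposed $v$ and a component $C$ of $Y\setminus\{v\}$ with $|C|$ minimum. The cycle around $C$ given by (F1) has an edge that avoids $v$, so $C$ contains an exposed vertex $v'$. A component of $Y\setminus\{v'\}$ that does not contain $v$ lies in $C\setminus\{v'\}$, a contradiction.

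So $Y\setminus\{v\}$ is connected for some exposed $v$. This set is closed: the graph $T-Y$ is connected, and for $w\notin Y$ the connected graph $T-Y-w$ contains a neighbour of $v$.
\end{proof}

\section{Rows}\label{sec:rows}

\begin{defn}
A \emph{$k$-row} in a drawing is a sequence of $k$ vertices located at the images of $(1,0),\dots,(k,0)$ under a projective transformation that sends no point between $(1,0)$ and $(k,0)$ to infinity. Its \emph{span} is the segment from its first to its last vertex. A family of rows is \emph{separated} if the spans are pairwise disjoint and each span contains only the vertices of its own row.
\end{defn}

Let $I$ be closed in $T$. We say that a drawing of $T/I$ \emph{expands} to a drawing with a certain property if, for every disc centred at the point of $I$, some drawing of $T$ with that property has $I$ in the disc and all other vertices unmoved.

\subsection{One Row}

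\begin{lem}\label{lem:one}
For every $k$ there is an $R\ge1$ with the following property. If $I$ is closed in a triangulation $T$ and $|I|\ge R\,|N(I)|$, then every drawing of $T/I$ expands to a drawing with a $k$-row in $I$.
\end{lem}

\begin{proof}
Take $K$ from Theorem~\ref{thm:known} and write $F=N(I)$.

\paragraph{Lenses.}
Let $u,v\in I$. Suppose that $u$ and $v$ are adjacent, or that they are opposite vertices of a 4-cycle and are joined by a path through its interior. The $u$--$v$ paths of length at most two form a plane graph whose outer face is bounded by a 4-cycle $usvt$. (If it were bounded by a triangle $uvs$, then the face of $T$ on the outer side of $uv$ would be the whole exterior of that triangle, and $u$ would be an outer vertex.) We call this 4-cycle, together with everything inside it, the \emph{lens} of $u$ and $v$. By (F3), the vertices inside the lens belong to $I$. There is no edge $st$ inside the lens, because a $u$--$v$ path runs through its interior.

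To \emph{collapse} the lens, replace everything inside it by an edge $uv$ and contract this edge. The edge is contractible, since $s$ and $t$ are then the only common neighbours of $u$ and $v$. We get a triangulation $T'$ in which the image $I'$ of $I$ is closed and $T'/I'=T/I$. A collapse contracts a connected set, so it can be undone by Lemma~\ref{lem:expand}. For a large lens we can do more.

\begin{claim}
Suppose that the lens has at least $K$ vertices inside. Then every drawing of $T'$ expands to a drawing of $T$ with a $k$-row inside the lens.
\end{claim}

Move the contracted vertex $z$ slightly, so that it is not on the line $st$. Choose affine coordinates with $s=(-1,0)$, $t=(1,0)$ and $z=(0,1)$. The vertical line through $z$ separates $s$ from $t$. After possibly exchanging the names of $u$ and $v$, Lemma~\ref{lem:split} lets us put $u$ at $z$ and $v$ at $(0,1+\delta)$, for any small $\delta>0$. It remains to fill the quadrilateral $usvt$.

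Take the lens on its own and add an edge $st$ outside it, so that $sut$ is an inner face and $svt$ is the outer face. Draw this triangulation by Theorem~\ref{thm:known}. A projective transformation that rescales barycentric coordinates lets us assume that $s,t,u,v$ are at $(-1,0),(1,0),(0,1),(0,2)$. Now apply the projective transformation
\[
 p=(x,y)\ \longmapsto\ z+\frac{p-z}{1+\lambda y},\qquad \lambda>0 .
\]
It is finite on the triangle $svt$, fixes $s$, $t$ and $u$, and sends $v$ to $(0,1+1/(1+2\lambda))$. As $\lambda\to\infty$, every vertex other than $s$ and $t$ tends to $z$. This proves the claim.

\paragraph{Finding a large lens.}
We show that a lens with at least $K$ vertices inside appears after suitable collapses. Let $\eta=1/(48K)$ and $R=\max\{6r(\eta),1/\eta\}$. Remove at most $\eta|I|$ vertices from $I$ so that the remaining components of $I$ have size at most $r(\eta)$.

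By (F2), at most $2|F|$ of these components have three or more neighbours in $F$. By (F3), at most $|F|$ of them are incident to a face with two vertices in $F$. The components of these two kinds contain at most $3|F|\,r(\eta)\le|I|/2$ vertices in total, so the other components contain at least $(1/2-\eta)|I|$ vertices. By (F2), their neighbourhoods have total size at most $6(\eta|I|+|F|)$. After doubling $R$, this is at most $9\eta|I|$. Since $1/2-\eta\ge 18K\eta$, some component $Y\subseteq I$ satisfies:
\begin{enumerate}
\item[(i)] $Y\ne\emptyset$ and $|Y|\ge2K|N(Y)|$;
\item[(ii)] $Y$ has at most two neighbours in $F$;
\item[(iii)] no face has one vertex in $Y$ and two in $F$.
\end{enumerate}
Suppose that two vertices $u,v\in N(Y)\cap I$ are adjacent. If their lens has at least $K$ vertices inside, we stop. Otherwise we collapse it and remove from $Y$ the vertices that were inside. Then $Y$ loses fewer than $K$ vertices and $|N(Y)|$ decreases, so (i)--(iii) still hold, although $Y$ may become disconnected.

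If this process does not stop at a large lens, it ends with $N(Y)\cap I$ independent. By (F2) and (i), some component $Y_0$ of $Y$ has at least $K$ vertices. Consider the cycle around $Y_0$ given by (F1). It has no edge within $I$, and by (iii) it has no edge within $F$. By (ii) it is therefore a 4-cycle with two opposite vertices $u,v\in I$. These are joined through $Y_0$, and their lens contains $Y_0$.

Finally, collapse the large lens and draw the resulting triangulation from $T/I$ by Lemma~\ref{lem:expand}. Undo the last collapse by the claim, and the earlier ones by Lemma~\ref{lem:expand}, keeping a vertex at each point of the row.
\end{proof}

\subsection{Linearly Many Rows}

\begin{lem}\label{lem:many}
For every $k$ there is a $c\in(0,1)$ with the following property. If $I$ is closed in a triangulation $T$ and $|V(T)\setminus I|\le c|I|$, then every drawing of $T/I$ expands to a drawing with at least $c|I|$ separated $k$-rows in $I$.
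\end{lem}

\begin{proof}
Take $R$ from Lemma~\ref{lem:one}. Set $\eta=1/(288R)$, $r=r(\eta)$ and $c=\min\{\eta,1/(10r)\}$. Let $M$ consist of $V(T)\setminus I$ and at most $\eta|I|$ vertices of $I$, chosen so that the components of $T-M$ have size at most $r$. Then $|M|\le2\eta|I|$.

Contract contractible edges with no end in $M$ for as long as possible. By Lemma~\ref{lem:count}, this gives a good partition $\PP$ with at most $12|M|$ parts, in which each vertex of $M$ is a part by itself. By Lemma~\ref{lem:move} we may assume that $\PP$ has no obstruction. Every part has at most $r$ vertices.

The degrees in $T/\PP$ sum to at most $72|M|\le|I|/(2R)$. Hence the parts $X\subseteq I$ with $|X|\ge R\deg(X)$ cover at least half of $I$, and there are at least $|I|/(2r)$ of them. Since planar graphs are 5-colourable, we can select at least $c|I|$ of them that are pairwise non-adjacent.

As there is no obstruction, $\PP$ stays good when any of its parts are broken into single vertices. Draw $T/\PP$ by Lemma~\ref{lem:expand}. Then expand the selected parts one after another by Lemma~\ref{lem:one}, inside small disjoint discs. That lemma applies because the neighbours of a selected part are still contracted. Expand the remaining parts by Lemma~\ref{lem:expand}. Lastly, perturb off each span the vertices that do not belong to its row.
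\end{proof}

\section{Triangulations}\label{sec:triangulations}

We now construct rows whose members are large contracted sets, which we call \emph{seeds}. Put $\rho=2\cdot10^5$. This constant will bound the ratio between the sizes of two seeds in a row, and it is essential that it does not depend on $k$.

\subsection{Rows of Seeds}

\begin{lem}\label{lem:seeds}
For every $k$ there are $\gamma\in(0,1)$ and $\Lambda\ge1$ with the following property. Let $\PP$ be a good partition of a triangulation $T$ with $m+1$ parts. Let $X$ be a part with $|X|\ge\Lambda m$ such that
\begin{enumerate}
\item[(a)] $X$ is closed, and
\item[(b)] there is no obstruction $(Z,v)$ with $v\in X$.
\end{enumerate}
Given a drawing of $T/\PP$, we can subdivide $X$ to get a good partition $\PP'$ with at most $24\Lambda m$ parts, and draw $T/\PP'$ with the other parts unmoved and the new parts arbitrarily close to the point of $X$, so that some of the new parts, the seeds, satisfy the following.
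\begin{enumerate}
\item They form separated $k$-rows.
\item They are closed in $T$ and pairwise non-adjacent.
\item Their sizes lie between $w$ and $\rho w$, where $w=|X|/(48\Lambda m)$.
\item Together they have at least $\gamma|X|$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Take $c$ from Lemma~\ref{lem:many}. Set $\Lambda=880/c$ and $N=\Lambda m$, so that $|X|=48wN$ and $48w\ge1$. By (b), contracting all parts except $X$ gives a triangulation, and we start from it.

\paragraph{Pieces of similar size.}
Regard each vertex of $X$ as a piece. While some contractible edge joins two pieces of size less than $48w$, contract it. In the end all pieces have size less than $96w$, and at most $N$ have size $48w$ or more. Apply Lemma~\ref{lem:count}, with $M$ consisting of those pieces and the $m$ other parts. It shows that the resulting good partition $\PP'$ has at most $24N$ parts.

The pieces of size less than $w$ cover at most half of $X$, so at least $N/4$ pieces have size at least $w$. At most $N/8$ vertices of $T/\PP'$ have degree greater than $1152$. By 5-colouring, there is a set $A$ of at least $N/40$ pairwise non-adjacent pieces, each of size at least $w$ and degree at most $1152$.

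\paragraph{Aligning the pieces.}
Continue to contract contractible edges within $X$ for as long as possible, never merging two members of $A$. Let $I$ be the resulting image of $X$. Then $|I|\ge N/40$, and so $c|I|\ge22m$. By Lemma~\ref{lem:count}, at most $11m$ vertices of $I$ contain no member of $A$.

Lemma~\ref{lem:many} gives at least $22m$ separated $k$-rows in $I$. In at least $11m$ of them, every vertex contains a member of $A$. These members are the seeds. Return to $T/\PP'$ by Lemma~\ref{lem:expand}, keeping each seed at its point, and perturb the other pieces off the spans. The seeds have at least $11mw=\gamma|X|$ vertices, where $\gamma=11/(48\Lambda)$.

\paragraph{Closing the seeds.}
While $\PP'$ has an obstruction $(Y,v)$ in which $Y$ is a seed, apply Lemma~\ref{lem:move} in $T$. This changes neither the quotient nor its drawing. The moved set $D$ lies in $X$, for otherwise $N(D)\subseteq X\cup\{v\}$ would contradict (a). It comes from a piece adjacent to $Y$, which is not a seed. So seeds only gain vertices, and other pieces only lose them. Each seed ends with at most $1153\cdot96w\le\rho w$ vertices.
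\end{proof}

\begin{lem}\label{lem:cover}
Fix $k$, $w_0$ and $\eps>0$. For every triangulation $G$ with sufficiently many vertices $n$, there are triangulations $G=G_0,G_1,\dots,G_p$ such that:
\begin{enumerate}
\item $G_i$ arises from $G_{i-1}$ by contracting $k$ disjoint, pairwise non-adjacent closed sets, the seeds of step $i$, which consist of original vertices of $G$;
\item the seeds of one step have at least $w_0$ vertices each, and their sizes differ by a factor of at most $\rho$;
\item all the seeds together have at least $(1-\eps)n$ vertices;
\item $G_p$ has a drawing in which the contracted seeds of each step form a $k$-row, and these rows have pairwise disjoint spans.
\end{enumerate}
\end{lem}

\begin{proof}
We work in rounds. At the start of a round we have a triangulation $T$, obtained from $G$ by contracting the seeds found so far. We also have a good partition $\PP$ of $T$ in which each contracted seed is a part by itself, and a drawing of $T/\PP$ in which these parts form separated $k$-rows. Initially $T=G$, the interior vertices form one part, and $T/\PP=K_4$.

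\paragraph{One round.}
First remove all obstructions by Lemma~\ref{lem:move}. Then apply Lemma~\ref{lem:seeds} in turn to each of the resulting parts $X$ with $|X|\ge\sqrt n$. Place the new parts so close to the point of $X$ that the family of all rows stays separated.

Condition (a) holds because the set $X$ is unchanged until its turn. For (b), suppose that $(Z,v)$ is an obstruction with $v\in X$. Then $Z$ lies in a closed set $X'$ that was subdivided earlier in the round. Lemma~\ref{lem:move} gives a nonempty $D\subseteq X\setminus\{v\}$ with $N(D)\subseteq X'\cup\{v\}$, which contradicts the closedness of $X'$.

The new seeds are closed in $T$ and are parts of one good partition. Hence contracting any subfamily of them gives a triangulation. We end the round by contracting them one row at a time, which extends the sequence $G_0,G_1,\dots$ as required.

\paragraph{Counting.}
Perform $t$ rounds, where $(1-\gamma)^t\le\eps/2$. A round that starts with $m$ parts ends with at most $m(24\Lambda)^m$. So the number of parts never exceeds a constant $m^*$ that depends only on $k$ and $\eps$. For large $n$, the size hypothesis of Lemma~\ref{lem:seeds} therefore always holds, and each seed has at least $\sqrt n/(48\Lambda m^*)\ge w_0$ vertices.

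If $U$ vertices of $G$ are in no seed before a round, then at most $(1-\gamma)U+m^*\sqrt n$ are in no seed after it. For large $n$, at most $\eps n$ remain after $t$ rounds. Lemma~\ref{lem:expand} turns the final drawing of $T/\PP$ into the required drawing of $T=G_p$.
\end{proof}

\subsection{Prescribing Order Types}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
By adding edges, we may assume that the graph is a triangulation $G$. By perturbing and scaling $Q$, we may assume that its $x$-coordinates are distinct integers $a_1<\dots<a_q$.

Call $(x_1,\dots,x_q)$ \emph{admissible} if there are $h_1,\dots,h_q$ such that the points $(x_i,h_i)$ have the order type of $Q$. The admissible tuples form an open set. If $f(x)=(\alpha x+\beta)/(\alpha'x+\beta')$ is non-constant and has no pole in $[a_1,a_q]$, then $(f(a_1),\dots,f(a_q))$ is admissible. Indeed, the projective map $(x,y)\mapsto(f(x),\pm y/(\alpha'x+\beta'))$ preserves the order type of $Q$ for one choice of the sign.

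Let $\eta=\eps/(8\rho)$ and $w_0=4/\eps$. By Szemer\'edi's theorem, choose $k$ so that every subset of $\{1,\dots,k\}$ of size at least $\eta k$ contains a scaled and translated copy of $\{a_1,\dots,a_q\}$. Apply Lemma~\ref{lem:cover} with $k$, $w_0$ and $\eps/2$.

We pass from $G_p$ back to $G_0$, creating \emph{groups} with the order type of $Q$ along the way. A vertex is not moved once it belongs to a group. We maintain that the convex hulls of the groups are disjoint from each other and from all spans.

Consider the passage from $G_i$ to $G_{i-1}$. Choose coordinates so that the row of step $i$ consists of the points $(x_1,0),\dots,(x_k,0)$. We maintain closed sets $Y_1,\dots,Y_k$ of $G_{i-1}$, which start as the seeds and only shrink. By (F4), contracting them gives a triangulation. We maintain a drawing of it with $Y_j$ at $(x_j,0)$.

Suppose that at least $2\eta k$ of these sets have more than one vertex. For each such set, Lemma~\ref{lem:peel} gives a vertex $v_j$ such that $Y_j\setminus\{v_j\}$ is closed. By Lemmas~\ref{lem:expand} and~\ref{lem:split}, we can split off $v_j$ in some non-horizontal direction $d_j$, leaving the rest of $Y_j$ at $(x_j,0)$. At least $\eta k$ of these directions point to the same side of the $x$-axis, say upwards, and we scale them to have the form $d_j=(e_j,1)$. Among their indices choose a scaled and translated copy $J$ of $\{a_1,\dots,a_q\}$. By the definition of a row, $(x_j)_{j\in J}$ is admissible.

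For each $j\in J$, remove $v_j$ from $Y_j$ and place it at $(x_j+\delta e_j,\delta)$. No face is incident to two of the sets $Y_j$, so these splits do not interfere, and we have a drawing for all small $\delta>0$. Choose $\delta$ so small that $(x_j+\delta e_j)_{j\in J}$ is still admissible, say with heights $h_j$, and that the segment spanned by the new vertices avoids all spans and the hulls of all earlier groups. Now move $v_j$ to
\[
 (x_j+\delta e_j,\ \delta+\tau h_j).
\]
For every $\tau>0$ these points have the order type of $Q$. For small $\tau$ we still have a drawing, and the required disjointness holds. This is the new group.

Repeat until fewer than $2\eta k$ of the sets have more than one vertex, and then expand all the sets by Lemma~\ref{lem:expand}. Let $w\ge w_0$ be the size of the smallest seed of this step. The seeds of the step have at least $kw$ vertices, and the number of these that are in no group is at most
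\[
 2\eta k\cdot\rho w+k\ \le\ (2\eta\rho+1/w_0)\,kw\ =\ \tfrac{\eps}{2}\,kw .
\]
Summing over all steps and adding the vertices outside the seeds, at most $\eps n$ vertices are in no group. A final small perturbation puts the drawing in general position.
\end{proof}

\subsection{Almost Universal Point Sets}

It remains to choose $Q$. We construct a single set that can be tiled by each planar graph of a given order.

\begin{lem}\label{lem:tile}
For every $b$ there is a finite point set $Q$ in general position with the following property. For every planar graph $F$ with $b$ vertices, $Q$ can be partitioned into $b$-point sets that support $F$ and have pairwise disjoint convex hulls.
\end{lem}

\begin{proof}
Let $F_1,\dots,F_t$ be the planar graphs with $b$ vertices. Fix a plane straight-line drawing of each, with distinct $x$-coordinates. Choose pairwise non-parallel vectors $d_1,\dots,d_t$. Let $P_i$ be the image of the vertex set of $F_i$ under
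\[
 (x,y)\longmapsto\lambda_i x\,d_i+\tau y\,d_i^{\perp},
\]
and let $Q$ be the Minkowski sum $P_1+\dots+P_t$.

First let $\tau=0$ and fix $i$. Take two different ways of choosing one point from each $P_j$ with $j\ne i$. The difference of the two sums has a component in direction $d_i^\perp$ that is a nonzero linear form in the $\lambda_j$. So for generic $\lambda_1,\dots,\lambda_t$, and for every $i$, the translates of $P_i$ that make up $Q$ lie on distinct parallel lines.

For small $\tau>0$ their convex hulls are still disjoint, and each of them supports $F_i$. Both properties survive a small perturbation of $Q$ into general position.
\end{proof}

The property in Lemma~\ref{lem:tile} depends only on the order type of $Q$. This gives a result in which nothing is deleted from either graph.

\begin{thm}\label{thm:small}
Fix $r$ and $\eps\in(0,1)$. For all sufficiently large $n$, every $n$-vertex planar graph $G$ is supported by a set of $n$ points in general position that also supports every planar graph with at most $(1-\eps)n$ vertices and with components of size at most $r$.
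\end{thm}

\begin{proof}
Let $b=\lceil2r/\eps\rceil$, take $Q$ from Lemma~\ref{lem:tile}, and draw $G$ by Theorem~\ref{thm:types} with $Q$ and $\eps/4$.

Let $H$ be a graph as in the statement. Pack its components greedily into blocks of at most $b$ vertices, so that every block but the last has more than $b-r$. Pad each block to exactly $b$ vertices with isolated vertices. A group in the drawing of $G$ can hold $|Q|/b$ isomorphic blocks, and blocks in different groups do not cross. We fill the groups one isomorphism class at a time, leaving at most one partly filled group for each class. The groups needed contain at most
\[
 \frac{(1-\eps)n}{1-\eps/2}+O(1)\ \le\ (1-\eps/2)n+O(1)
\]
points, where the constant depends only on $b$. For large $n$, this is less than the $(1-\eps/4)n$ points available.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
We may assume that $\eps<1$. Let $P$ be the set given by Theorem~\ref{thm:small} for $r(\eps/2)$ and $\eps/2$. Given $H$, the separator theorem provides a set $S$ of $\lceil\eps n/2\rceil\le\eps n$ vertices such that the components of $H-S$ have size at most $r(\eps/2)$. Then $P$ supports $H-S$.
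\end{proof}

\section{Open Problems}

The question of Brass et al.\ remains open. A natural next step is to decide whether any two $n$-vertex planar graphs are supported, with nothing deleted, by a common set of $n+o(n)$ points. Our method places the components of $H-S$ side by side, so it does not respect a long sequence of nested cycles in $H$.

It would also be good to know the true size of the loss in Theorem~\ref{thm:universal}. Our proof gives a very slowly decreasing fraction of $n$. Can $\eps n$ be replaced by $O(n^{1-\alpha})$ for some $\alpha>0$?

\end{document}
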